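# Lifting solutions of the four-dimensional effective theory to exact brane-worlds

Claude

*Autonomous unpublished manuscript*

## Abstract

The four-dimensional (4D) effective theory of a warped two brane model is obtained from a formal gradient expansion, and it has been disputed whether its solutions correspond to solutions of the five-dimensional (5D) theory. We prove that they do, for BPS branes with any number of bulk scalars and any superpotential. Take a smooth globally hyperbolic solution of the effective theory whose Cauchy surface is non-compact, or which has no continuous symmetry. Over any compact region, and for a sufficiently thin bulk, it lifts to an exact solution of the 5D field equations and junction conditions. The gradient expansion is asymptotic to the lift at every order. The lift is also non-linearly stable, with perturbations amplified by at most a power of the Kaluza-Klein mass. We do not assume analyticity, weak gravity or a short time interval. In particular, the solutions of the Hořava-Witten effective theory that were regarded as spurious are limits of exact 5D solutions.

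## 1 Introduction

In the Randall-Sundrum model [1] and in the 5D Hořava-Witten theory [2], spacetime is a warped slab between two branes. At low energies one replaces it by 4D gravity coupled to a few moduli. This effective theory was derived with the gradient expansion method [3, 4], and it is known for a bulk scalar with an arbitrary superpotential [5]. However, the moduli source the Kaluza-Klein (KK) modes, so a 4D solution does not directly give a 5D solution.

Kodama and Uzawa [6] showed that, within a natural metric ansatz, most solutions of the effective theory fail to satisfy the 5D equations. Arroja and Koyama [7], and Arroja in chapter 2 of his thesis [8], replied that the ansatz is too narrow. They found the first order correction for a general 4D solution and showed that the corrections vanish for the solution of Chen *et al.* [9]. For other solutions their lift is perturbative. It does not show that a true 5D solution lies nearby, or that the KK modes stay small.

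Rigorous results exist for related questions. Reall and Warnick [10] justified the classical effective theory of a scalar model with one heavy field, and LeFloch and Ma [11] established the Einstein limit of $f(R)$ gravity near Minkowski spacetime. Fournodavlos and Smulevici [12] proved local well-posedness of the vacuum equations with an umbilic boundary, which is the junction condition for a pure tension brane. For a bulk of thickness $\varepsilon$, such a local theorem controls times of order $\varepsilon$, while the effective theory describes times of order one.

In this paper we construct exact lifts on times of order one, bound the error of the gradient expansion at every order, and prove stability. To our knowledge this has not been done for these models. The main step is a change of variables, given by a gradient flow, in which the junction conditions are linear and the perturbations have a positive energy that is controlled uniformly in $\varepsilon$.

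Several ingredients come from earlier work. Our gauge is a non-linear version of the 't Hooft-Feynman gauge of [13, 14]. We propagate it at the branes with the momentum constraint, as in [12]. The role of Killing vectors as obstructions is known from [15, 16], and support preserving inverses of the divergence from [17, 18]. Correcting a formal solution of high order is a classical strategy in singular limits [19].

The paper is arranged as follows. Section 2 introduces the model and states the results. In section 3 we solve the gradient expansion to all orders. In section 4 we estimate the perturbations, and in section 5 we construct the exact solutions. Section 6 treats the model of [7, 8], and section 7 concludes. The conservation equations are solved in the appendix.

## 2 The model

### 2.1 The 5D action

The bulk is $M\times I$, with coordinates $x^\mu$ on $M$ and $y\in I=[0,1]$. A prime denotes $\partial_y$. The scalars $\phi^a$ take values in an open set of a finite-dimensional vector space, with a Riemannian metric $G_{ab}$. Up to normalization, the action of the $Z_2$ symmetric model is

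$$
\varepsilon\,\mathcal S=\int d^5x\sqrt{-g}\Big[R-G_{ab}\partial_M\phi^a\partial^M\phi^b-\frac{9|\nabla W|^2-12W^2}{\varepsilon^2}-U\Big]+\frac6\varepsilon\Big[\int d^4x\sqrt{-q}\,W\Big]_{y=0}^{y=1},\tag{1}
$$

plus the Gibbons-Hawking terms. Here $q_{\mu\nu}$ is the metric induced at constant $y$. The superpotential $W(\phi)$ and the additional potential $U(\phi)$ are arbitrary smooth functions. For $U=0$, taking $\varepsilon\to0$ is equivalent to fixing the bulk scale and stretching the 4D solution by $1/\varepsilon$.

### 2.2 New variables

We write a general metric as

$$
ds^2=\varepsilon^2N^2dy^2+N^{-1}\gamma_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy),\qquad N^\mu=\varepsilon N^3\beta^\mu .\tag{2}
$$

With $D=\partial_y-\mathcal L_{N^\mu}$, define

$$
m=N^{-3},\qquad r=D\ln N-2NW,\qquad \pi^a=D\phi^a-3N\nabla^aW,\qquad X=\gamma^{-1}D\gamma-r\,\mathbf 1 .
$$

By the Gauss equation, the curvature term becomes $R(q)+K^2-K_{\mu\nu}K^{\mu\nu}$, with $K_{\mu\nu}=Dq_{\mu\nu}/2\varepsilon N$. Written as a bulk integral, the brane terms contribute $6\varepsilon^{-2}\sqrt{-q}\,(\varepsilon NWK+W_{,a}D\phi^a)$ to the integrand of $\mathcal S$. This completes the squares of $\varepsilon K^\mu_\nu+W\delta^\mu_\nu=X^\mu_\nu/2N$ and of $\pi^a/N$, and we obtain

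$$
\mathcal S=\int d^4x\,dy\sqrt{-\gamma}\Big\{R(\gamma)-\tfrac32(\partial\ln N)^2-|\partial\phi|^2-\frac UN+\frac m{\varepsilon^2}\Big[\tfrac14(\operatorname{tr}X)^2-\tfrac14\operatorname{tr}X^2-|\pi|^2\Big]\Big\}.\tag{3}
$$

The junction conditions are the natural boundary conditions $X=0$ and $\pi=0$.

On the space of $Z=(\ln N,\phi)$ we use the metric $\mathbb G=\frac32(d\ln N)^2+G$ and the function $\mathcal W=3NW$. Then $(r,\pi)=DZ-\nabla\mathcal W$. Let $\Phi_y$ be the flow of $\nabla\mathcal W$. We change variables by

$$
Z(x,y)=\Phi_y\big(z(x,y)\big),\qquad\text{so that}\qquad (r,\pi)=d\Phi_y\,Dz .\tag{4}
$$

The variable $z$ ranges over the open set where the flow exists for $0\le y\le1$. Our unknowns are $V=(\gamma,z)$ and $Y=(V,\beta)$. We impose

$$
V'=0,\qquad\beta=0\qquad\text{at }y=0,1 .\tag{5}
$$

These linear conditions are the junction conditions together with the coordinate conditions $r=0$ and $\beta=0$ on the branes. When $U=0$, every constant $V$ with $\beta=0$ is an exact static solution.

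### 2.3 The 4D effective theory and the results

Let $\mathcal G(y)=\Phi_y^*\mathbb G$. For $\beta=0$ and $V=u(x)$ independent of $y$, the action (3) becomes

$$
\mathcal S_{\rm eff}=\int d^4x\sqrt{-\gamma}\,\big[R(\gamma)-\langle\mathcal G_{AB}\rangle\,\partial_\mu z^A\partial^\mu z^B-\langle U/N\rangle\big],\tag{6}
$$

where $\langle\,\cdot\,\rangle=\int_0^1dy$. We denote its field equations by $e(u)=0$.

Let $u_0=(\gamma_0,z_0)$ be a smooth solution of $e(u_0)=0$ on a connected globally hyperbolic spacetime. By [20] we can take $M=\mathbb R\times\Sigma$ and $\gamma_0=-\alpha^2dt^2+\gamma_t$, where the slices of constant $t$ are Cauchy surfaces. A symmetry of $u_0$ is a non-zero vector field $\xi$ with $\mathcal L_\xi u_0=0$.

**Theorem 1 (exact lift).** *Suppose that $\Sigma$ is non-compact or that $u_0$ has no symmetry, and let $\mathcal K\subset M$ be compact. There are smooth fields $V_1,V_2,\dots$ with the following property. For every $k\ge2$ and all small $\varepsilon$, the 5D field equations with the boundary conditions (5) have an exact $C^k$ solution $Y_\varepsilon=(V_\varepsilon,\beta_\varepsilon)$ on $\mathcal K\times I$, and for every $\ell\ge0$*

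$$
\Big\|V_\varepsilon-u_0-\sum_{j=1}^\ell\varepsilon^{2j}V_j\Big\|_{C^k}+\|\beta_\varepsilon\|_{C^k}=O(\varepsilon^{2\ell+2}).\tag{7}
$$

**Theorem 2 (stability).** *Under the same assumptions, let $\mathcal K\subset\{t_i<t<t_f\}$. Let $\Omega\subset\Sigma$ be a compact domain whose interior contains the projection of $J^-(\mathcal K)\cap\{t\ge t_i\}$. For every $k\geq 2$ there are $k'$ and $p$ such that the following holds for small $\varepsilon$.*

*Let $Y_\varepsilon$ be the $C^{k'}$ lift over $[t_i,t_f]\times\Omega$. Let $\hat Y$ be any $C^{k'}$ solution obeying (5) near $\{t_i\}\times\Omega\times I$. Suppose that, at $t=t_i$, the derivatives of $\hat Y-Y_\varepsilon$ of order at most $k'$ are bounded by $\eta$, where $0<\eta\le\varepsilon^{2p}$. Then $\hat Y$ can be continued from $t=t_i$ as an exact solution throughout the causal past of $\mathcal K\times I$, with*

$$
\|\hat Y-Y_\varepsilon\|_{C^k(\mathcal K\times I)}\le\varepsilon^{-p}\eta .\tag{8}
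$$

The perturbations in Theorem 2 may contain any KK modes. Below, $\lesssim$ hides constants independent of $\varepsilon$, and $O(\varepsilon^\infty)$ means smaller than every power of $\varepsilon$.

## 3 The gradient expansion to all orders

### 3.1 Bianchi identities

By a source we mean a pair of densities $T=(T^{MN},T_a)$ that is paired with $(\delta g_{MN},\delta\phi^a)$. Its divergence is

$$
\operatorname{Div}_YT^N=\partial_MT^{MN}+\Gamma^N_{MP}T^{MP}-\tfrac12T_a\nabla^N\phi^a .\tag{9}
$$

The Euler-Lagrange expression $E(Y)$ of (3) is a source, and $\operatorname{Div}_YE(Y)=0$ for every $Y$.

Where $\beta=0$ we write the pairing as $S\cdot\delta V+J_\mu\delta N^\mu$, with $J_\mu=2q_{\mu\nu}T^{\nu y}$. For $T=E(Y)$, the component $J$ is linear in $X$, $\pi$ and their $x$ derivatives. Hence (5) implies

$$
E^{\mu y}(Y)=0\qquad\text{on the branes.}\tag{10}
$$

At $\beta=0$, a vector field $(\xi^\mu,f)$ acts by

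$$
\delta V=\mathcal L_\xi V+f(V'+\omega)+f'n,\qquad \delta N^\mu=\xi^{\mu\prime}+\varepsilon^2N^3\gamma^{\mu\nu}\partial_\nu f ,
$$

where $\omega=(0,\nabla\mathcal W)$ and $n=(\gamma,\,d\Phi_y^{-1}\partial_{\ln N})$. Define $\mathcal D_V$ by $\int\xi^\mu(\mathcal D_VS)_\mu=\int S\cdot\mathcal L_\xi V$. Integration by parts gives

$$
-2q_{\mu\nu}\operatorname{Div}_YT^\nu=(\mathcal D_VS)_\mu-J_\mu',\tag{11}
$$

$$
-2\varepsilon^2N^2\operatorname{Div}_YT^y=S\cdot(V'+\omega)-(S\cdot n)'-\varepsilon^2\partial_\nu(N^3\gamma^{\mu\nu}J_\mu).\tag{12}
$$

Since $[\partial_{\ln N},\nabla\mathcal W]=\nabla\mathcal W$, we have $n=(\gamma,\,\partial_{\ln N}-y\nabla\mathcal W)$. At $V=u_0$ this gives $n'=-\omega$ and $\omega'=0$. Therefore, for any $\Psi(x,y)$,

$$
\Psi'\cdot\omega-(\Psi'\cdot n)'=-(\Psi\cdot n)''.\tag{13}
$$

We abbreviate $\mathcal D_{u_0}$ to $\mathcal D$.

### 3.2 Reduction to a compact slab

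We shift $t$ so that $\mathcal K\subset\{1<t<t_f\}$, and we work on $-2\le t\le t_f$.

If $\Sigma$ is compact, we put $\Omega=\Sigma$ and let $\mathcal O$ be the whole slab. In this case $u_0$ has no symmetry on any sub-slab $(t_1,t_2)\times\Sigma$. Indeed, such a $\xi$ could be extended to $M$ by the wave equation that puts $\mathcal L_\xi u_0$ in de Donder gauge. Then $\mathcal L_\xi u_0$ would solve a linear wave system with zero data, so it would vanish on $M$.

If $\Sigma$ is non-compact, we choose a compact domain $\Omega$ whose interior contains the projection of $J^-(\mathcal K)\cap\{t\ge-1\}$. Let $\mathcal O$ be the part of $I^-([-1,t_f+1]\times\Omega)$ in the slab. It is relatively compact. We replace $\Sigma$ by the double of a connected compact domain whose interior contains the projection of $\overline{\mathcal O}$, and extend $u_0$ smoothly to the second half, keeping the form $-\alpha^2dt^2+\gamma_t$.

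The extension need not solve any equation. On a tube $[-2,t_f]\times(\text{ball})$ in the second half we take an analytic metric without local Killing vectors, for example a flat metric times a generic polynomial conformal factor. A Killing vector that vanishes on an open set vanishes everywhere, so no sub-slab has a symmetry.

In both cases $\Sigma$ is now closed, and $e(u_0)=0$ on a past set $\mathcal O\supset[-1,t_f]\times\Omega$. The absence of symmetries has the following consequence, proved in appendix A.1.

**(A)** *For each $t_1<t_2$, the operator $\mathcal D$ has a linear right inverse $\mathcal R$ on fields supported in $t_1\le t\le t_2$. It preserves this support condition and is bounded from $H^j$ to $H^{j+1}$ for every $j\ge0$.*

### 3.3 Solving order by order

We set $\beta=0$. The last term of (3) is then $\varepsilon^{-2}V'\cdot A(y,V)V'$ for a symmetric matrix $A$. The square bracket in (3) is a non-degenerate quadratic form in $(X,\pi)$, and the map $V'\mapsto(X,\pi)$ is onto with kernel spanned by $n$. So the kernel of $A$ is spanned by $n$.

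Put $V=u(x)+\varepsilon^2w(x,y)$, with $w'=0$ on the branes. The $V$ component of $E$ is

$$
S=E_4(y,V)-2\big(A(y,V)w'\big)'+\varepsilon^2\,w'\cdot(\partial_VA)\,w',\tag{14}
$$

where $E_4$ comes from the other terms of (3). This expression is smooth in $\varepsilon^2$. At $\varepsilon=0$ we have $\langle S\rangle=e(u)$, whatever $w$ is.

Let $t_j=-1-2^{-j}$ and $\mathcal O_j=\mathcal O\cap\{t>t_j\}$. We start from $u=u_0$ and $w=0$. Suppose that $S=O(\varepsilon^{2j})$ over $\mathcal O_j$, and let $F$ be the Taylor coefficient of $\varepsilon^{2j}$ in $S$. By (10), (11) and the Bianchi identity, $J=O(\varepsilon^{2j})$ there. Averaging (11) and taking the leading order of (12), we find

$$
\mathcal D\langle F\rangle=0,\qquad F\cdot\omega-(F\cdot n)'=0\qquad\text{over }\mathcal O_j.\tag{15}
$$

We remove $F$ in two steps.

*The zero modes.* For $j=0$ we already have $\langle F\rangle=e(u_0)=0$. For $j\ge1$, adding $\varepsilon^{2j}\delta u$ to $u$ changes $\langle F\rangle$ by $De(u_0)\delta u$. Take a cutoff $\chi(t)$ that equals one up to a time slightly after $t_j$ and vanishes for $t\ge t_{j+1}$. Using (A) on $[t_j,t_{j+1}]$, define

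$$
\tilde F=(1-\chi)\langle F\rangle+\mathcal R\big(\mathcal D(\chi\langle F\rangle)-\chi\mathcal D\langle F\rangle\big).
$$

This vanishes for $t\le t_j$ and equals $\langle F\rangle$ for $t\ge t_{j+1}$. Moreover $\mathcal D\tilde F=(1-\chi)\mathcal D\langle F\rangle=0$ on $\mathcal O$.

We solve the de Donder reduction of $De(u_0)\delta u=-\tilde F$ with zero initial data. On $\mathcal O$ the gauge vector obeys a homogeneous wave equation, by the linearized Bianchi identity, so it vanishes there. The new coefficient $F$ therefore has $\langle F\rangle=0$ on $\mathcal O_{j+1}$. It still obeys (15), because the Bianchi identities hold for any field.

*The KK modes.* Let $\Psi=\int_0^y(F-\langle F\rangle)\,dy$, which vanishes on both branes. Over $\mathcal O_{j+1}$, equations (13) and (15) give $(\Psi\cdot n)''=0$, so $\Psi\cdot n=0$. Thus $\Psi$ lies in the range of $A(y,u_0)$. This matrix has constant rank and hence a smooth generalized inverse $A^+$.

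We add $\varepsilon^{2j}\delta w$ to $w$, where $\delta w=\frac12\int_0^yA^+\Psi\,dy$. Then $\delta w'=0$ on the branes, and by (14) this cancels $F$ over $\mathcal O_{j+1}$. The induction is complete.

We have obtained a formal series $u_0+\sum_{j\ge1}\varepsilon^{2j}V_j$, each term of which obeys (5). Borel's lemma gives a smooth field $Y_{\rm ap}=(V_{\rm ap},0)$ with this expansion that obeys (5). With all derivatives,

$$
E(Y_{\rm ap})=O(\varepsilon^\infty)\qquad\text{on }[-1,t_f]\times\Omega\times I.\tag{16}
$$

From now on $-1\le t\le t_f$.

## 4 Perturbations

### 4.1 Gauge fixing

Let $\hat\Gamma$ be the connection of $\gamma_0+dy^2$. We define

$$
\Gamma^M(Y)=g^{PQ}(\Gamma^M_{PQ}-\hat\Gamma^M_{PQ})-\frac{6W}{\varepsilon^2N}\delta^M_y,\qquad \mathcal C^M=\Gamma^M(Y)-\Gamma^M(Y_{\rm ap}).\tag{17}
$$

From $g^{PQ}\Gamma^y_{PQ}=-\Box_gy$ and $\sqrt{-g}=\varepsilon\sqrt{-\gamma}/N$, we find

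$$
\varepsilon^2N^2\,\Gamma^y=\varepsilon m^{-1}\nabla_\mu\beta^\mu-\tfrac12\gamma^{\mu\nu}\gamma'_{\mu\nu}+3\big[(\ln N)'-2NW\big].\tag{18}
$$

Hence (5) implies $\mathcal C^y=0$ on the branes.

We add $-\frac1{2\varepsilon}\int\sqrt{-g}\,\mathcal C_M\mathcal C^M$ to $\mathcal S$. The Euler-Lagrange expression becomes $E+\mathcal A\mathcal C$, where

$$
(\mathcal A\mathcal C)^{MN}=\varepsilon^{-1}\sqrt{-g}\,\big(\nabla^{(M}\mathcal C^{N)}-\tfrac12g^{MN}\nabla_P\mathcal C^P\big)+O(\mathcal C),\qquad(\mathcal A\mathcal C)_a=O(\mathcal C).\tag{19}
$$

Up to terms without derivatives of $\mathcal C$, this is the usual wave gauge reduction. The map from $Y$ to $(g,\phi)$ is pointwise and invertible. So there is an invertible matrix $\Lambda(Y)$ such that

$$
\mathcal F(Y):=\Lambda(Y)(E+\mathcal A\mathcal C)=N^{-1}g^{MN}\partial_M\partial_NY+\text{lower order terms}.\tag{20}
$$

Here and below, derivatives of tensors are taken with $\hat\Gamma$. Let $P$ be the linearization of $\mathcal F$ at $Y_{\rm ap}$.

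### 4.2 The second order action

We first compute $P$ for constant $V$, with $U=0$ and $\varepsilon=1$. Write $\gamma=\eta+h$, $\delta z=\zeta$ and $B=\beta/m$, and let

$$
c_\mu=\partial^\nu h_{\nu\mu}-\tfrac12\partial_\mu h .
$$

At first order, $X_{\mu\nu}=h'_{\mu\nu}-2\partial_{(\mu}B_{\nu)}-r\eta_{\mu\nu}$ and $(r,\pi)=d\Phi_y\zeta'$. Up to total derivatives, the quadratic part of (3) is

$$
\begin{aligned}
L_2={}&-\tfrac14(\partial h_{\mu\nu})^2+\tfrac18(\partial h)^2+\tfrac12c^2-\mathcal G(\partial\zeta,\partial\zeta)+h'^{\mu\nu}\partial_\mu\beta_\nu-h'\,\partial\!\cdot\!\beta\\
&+m\Big[\tfrac14h'^2-\tfrac14(h'_{\mu\nu})^2+\tfrac12(\partial\!\cdot\!B)^2-\tfrac12(\partial_\mu B_\nu)^2-\tfrac32rh'+3r\,\partial\!\cdot\!B+3r^2-|\pi|^2\Big].
\end{aligned}
$$

The linearized gauge vector is

$$
\mathcal C^\mu=N(c^\mu+\beta^{\mu\prime}),\qquad \mathcal C^y=N^{-2}\big(\partial\!\cdot\!B-\tfrac12h'+3r\big),
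$$

so the gauge fixing term is $-\frac12(c+\beta')^2-\frac12m(\partial\!\cdot\!B-\frac12h'+3r)^2$.

Two integrations by parts turn $h'^{\mu\nu}\partial_\mu\beta_\nu-\frac12h'\,\partial\!\cdot\!\beta$ into $c\cdot\beta'$. All mixing terms then cancel. Using $\frac32r^2+|\pi|^2=\mathcal G(\zeta',\zeta')$, we obtain

$$
\begin{aligned}
L_2+L_{\rm gf}={}&-\tfrac14\big[(\partial h_{\mu\nu})^2+m(h'_{\mu\nu})^2\big]+\tfrac18\big[(\partial h)^2+mh'^2\big]\\
&-\big[\mathcal G(\partial\zeta,\partial\zeta)+m\,\mathcal G(\zeta',\zeta')\big]-\tfrac1{2m}\big[(\partial_\mu\beta_\nu)^2+m\beta'^2\big].
\end{aligned}\tag{21}
$$

For $v=(h_{\mu\nu},\zeta,\beta)$, the linearized operator is therefore

$$
\Box v+\mathsf M^{-1}(m\mathsf Mv')',\qquad\mathsf M=\operatorname{diag}(1,\ \mathcal G,\ m^{-1}).\tag{22}
$$

It acts identically on all components of $h_{\mu\nu}$, and likewise on all components of $\beta^\mu$. We can thus contract spacetime indices with a fixed Riemannian metric on $M$. This makes $\mathsf M$ a positive inner product, which we denote by $(\cdot,\cdot)$.

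### 4.3 The slowly varying background

We claim that at $Y_{\rm ap}$

$$
Pv=\gamma^{\mu\nu}\partial_\mu\partial_\nu v+\varepsilon^{-2}\mathsf M^{-1}(m\mathsf Mv')'+\varepsilon^{-1}(b_1v'+b_0v)+d^\mu\partial_\mu v+d_0v.\tag{23}
$$

All coefficients are bounded with all derivatives, uniformly in $\varepsilon$. The matrix $b_0$ only maps $(h,\zeta)$ to $\beta$ and $\beta$ to $(h,\zeta)$.

To see this, use the coordinates $x^\mu/\varepsilon$ in a chart. They remove $\varepsilon$ from the gauge-fixed action, apart from an overall factor and the replacement of $U$ by $\varepsilon^2U$. So the coefficients of $\varepsilon^2P$, as an operator in $\varepsilon\partial_\mu$ and $\partial_y$, are smooth functions of $y$, of $\varepsilon^2$, and of $V_{\rm ap}$ and $\gamma_0$ with their $(\varepsilon\partial_\mu,\partial_y)$ derivatives.

The principal part is given exactly by (20). Since $V_{\rm ap}=u_0(x)+O(\varepsilon^2)$, every other coefficient equals its value in (22), plus a term linear in $\varepsilon\partial_\mu u_0$, plus $O(\varepsilon^2)$. This proves the form (23). Finally, the reflection $x\to-x$ reverses $\partial_\mu u_0$ and $\beta$ and leaves $(h,\zeta)$ unchanged. Covariance under it forces the diagonal blocks of $b_0$ to vanish.

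### 4.4 Energy estimates

Let

$$
\|v\|_j=\sup_t\sum_{|\alpha|\le j}\|\partial^\alpha v(t)\|_{L^2(\Sigma\times I)},
$$

where all five derivatives are included, and fix $s\ge8$. Consider

$$
(P+a^{MN}\partial_M\partial_N)v=F,\tag{24}
$$

where $\|a\|_s\lesssim\varepsilon$ and $a^{\mu y}=0$ on the branes. We suppose that $v$ obeys (5), and that $v$ and $F$ vanish for $t\le0$. We shall prove that, for small $\varepsilon$,

$$
\|v\|_j\lesssim\varepsilon^{2-2j}\|F\|_{H^{j-1}},\qquad1\le j\le s,\tag{25}
$$

where $H^{j-1}$ is the Sobolev norm on the 5D slab.

*First order.* Let $\mathfrak g^{MN}$ be the principal coefficient of (24), and let $i,i'$ run over the four spatial directions. Define

$$
\mathcal E=\tfrac12\int_{\Sigma\times I}\big[-\mathfrak g^{tt}(\dot v,\dot v)+\mathfrak g^{ii'}(\partial_iv,\partial_{i'}v)+(v,v)\big].
$$

This is uniformly equivalent to $\|v\|^2+\|\partial_\mu v\|^2+\varepsilon^{-2}\|v'\|^2$, with $L^2$ norms at time $t$.

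We pair (24) with $\dot v$ and integrate. There is no flux through the branes, because $\mathfrak g^{\mu y}=0$ there and each block of $\mathsf M$ has either $v'=0$ or $\dot v=0$. We get

$$
\dot{\mathcal E}=\varepsilon^{-1}\int(b_0v,\dot v)+O(\mathcal E+\|F\|^2).
$$

The remaining singular term is controlled because $\beta$ has no zero mode. Its Dirichlet condition gives $\|\beta\|\lesssim\|\beta'\|\lesssim\varepsilon\mathcal E^{1/2}$. Write $v_e=(h,\zeta)$. Then $\varepsilon^{-1}\int(b_0\beta,\dot v_e)=O(\mathcal E)$, while

$$
\varepsilon^{-1}\int(b_0v_e,\dot\beta)=\dot{\mathcal I}+O(\mathcal E),\qquad \mathcal I=\varepsilon^{-1}\int(b_0v_e,\beta).
$$

We have $|\mathcal I|\le\frac12\mathcal E+O(\|v\|^2)$ and $\|v(t)\|^2\lesssim\int_0^t\mathcal E$. Integration in time and Gronwall's inequality give

$$
\mathcal E(t)\lesssim\int_0^t\|F\|^2dt,\tag{26}
$$

with a constant independent of $\varepsilon$. This proves (25) for $j=1$.

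*Higher orders.* Divide (24) by $m$, so that the term $\varepsilon^{-2}v''$ has a constant coefficient. Apply up to $j\le s-1$ derivatives along a fixed spanning set of vector fields on $M$. These derivatives preserve (5). The commutators are of three kinds:

- Derivatives of $v$ along $M$ of order at most $j+1$, with bounded coefficients. They are controlled by the sum of the commuted energies.
- Derivatives of $v$ of order at most $j$, with coefficients $O(\varepsilon^{-2})$.
- Terms containing $a$. By Sobolev embedding they are $\lesssim\|a\|_s\|v\|_{j+1}$.

We apply (26) to each commuted field, sum, and use Gronwall's inequality for the terms of the first kind. This bounds the derivatives of order $j+1$ that contain at most one $\partial_y$. The others follow by induction on the number of $y$ derivatives, on solving (24) for $v''$. The result is

$$
\|v\|_{j+1}\lesssim\|F\|_{H^j}+\varepsilon^{-2}\|v\|_j+\|a\|_s\|v\|_{j+1}.
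$$

The last term is absorbed, and (25) follows by induction. The negative powers of $\varepsilon$ multiply only norms that are already bounded, so they never enter an exponential.

For fixed $\varepsilon$, (24) is a system of wave equations coupled at lower order. Each component has a Dirichlet or conormal Neumann condition, and the source vanishes in the past. For smooth $a$ and $F$ it has a unique smooth solution by the standard theory [21]. Approximation and (25) give existence for the regularity assumed here.

## 5 The exact 5D solution

### 5.1 Switching off the error

The field $Y_{\rm ap}$ solves the 5D equations with the tiny conserved source $E(Y_{\rm ap})$. We switch this source off during $0\le t\le1$ while keeping it conserved. In this way we do not have to solve the constraint equations or the corner compatibility conditions separately.

Set $s=k+6$. Let $\mathcal B$ be the set of $v$ that obey (5), vanish for $t\le0$, and have $\|v\|_s\le\varepsilon^{p}$. Put $Y=Y_{\rm ap}+v$. Below, $p_0$ denotes a sufficiently large exponent that does not depend on $p$. In appendix A.2 we prove the following for large $p$ and small $\varepsilon$.

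**(B)** *For $v\in\mathcal B$, the operator $\operatorname{Div}_Y$ has a right inverse on fields supported in $0\le t\le1$. Its values are supported in the same interval and have $T^{\mu y}=0$ on the branes. On $H^j$, for $j=s-2$ and $j=s-1$, its norm and its Lipschitz constant with respect to $\|v\|_{j+1}$ are $\lesssim\varepsilon^{-p_0}$.*

Choose $\theta$ on $\Sigma$, supported in $\Omega$ and equal to one near the projection of $J^-(\mathcal K)\cap\{t\ge-1\}$. Choose $\chi(t)$ equal to one for $t\le0$ and to zero for $t\ge1$. By (16), $E_0=\theta E(Y_{\rm ap})$ is $O(\varepsilon^\infty)$. Using (B), we define

$$
T[v]=\chi E_0+T_1,\qquad\operatorname{Div}_YT_1=\chi\operatorname{Div}_{Y_{\rm ap}}E_0-\operatorname{Div}_Y(\chi E_0).\tag{27}
$$

The last expression is supported in $0\le t\le1$, as (B) requires. The source $T[v]$ has the following properties:

- It equals $E_0$ for $t\le0$ and vanishes for $t\ge1$.
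- It is $O(\varepsilon^\infty)$ in $H^{s-1}$.
- It has $T^{\mu y}=0$ on the branes, by (10) and (B).
- It obeys $\operatorname{Div}_YT[v]=0$ in the interior of $\{\theta=1\}$.

We now solve

$$
\mathcal F(Y)=\Lambda(Y)T[v]+(1-\theta)\mathcal F(Y_{\rm ap}).\tag{28}
$$

Expanding about $Y_{\rm ap}$, this reads

$$
\big(P+a^{MN}(v)\partial_M\partial_N\big)v=Q(v,\partial v)+\Lambda(Y)T[v]-\theta\mathcal F(Y_{\rm ap}),\tag{29}
$$

where $a(0)=0$ and $Q$ vanishes quadratically. The coefficient $a^{\mu y}=-\beta^\mu/\varepsilon$ vanishes on the branes, and the right-hand side vanishes for $t\le0$. All these functions are smooth and contain only finitely many negative powers of $\varepsilon$. Hence

$$
\|a(v)\|_s\lesssim\varepsilon^{-p_0}\|v\|_s,\qquad\|Q\|_{H^{s-1}}\lesssim\varepsilon^{-p_0}\|v\|_s^2 .
$$

Given $v\in\mathcal B$, insert it in $a$ and in the right-hand side of (29), and let $\tilde v$ solve the resulting linear problem. By (25),

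$$
\|\tilde v\|_s\lesssim\varepsilon^{-2s-p_0}\|v\|_s^2+O(\varepsilon^\infty).\tag{30}
$$

For two inputs, the equation for $\tilde v_1-\tilde v_2$ contains the difference of the right-hand sides and the term $(a(v_2)-a(v_1))\partial\partial\tilde v_2$. By (B), and by (25) with $j=s-1$,

$$
\|\tilde v_1-\tilde v_2\|_{s-1}\lesssim\varepsilon^{p-2s-p_0}\|v_1-v_2\|_{s-1}.
$$

For $p>2s+p_0$ and small $\varepsilon$, the map $v\mapsto\tilde v$ therefore sends $\mathcal B$ to itself and is a contraction in $\|\cdot\|_{s-1}$. The set $\mathcal B$ is complete in this norm, by weak compactness. The fixed point solves (28). By (30) it has $\|v\|_s=O(\varepsilon^\infty)$, and so $v=O(\varepsilon^\infty)$ in $C^{k+2}$.

### 5.2 Recovering the field equations

In the interior of $\{\theta=1\}$, equation (28) says that $E(Y)+\mathcal A\mathcal C=T[v]$. Both $E(Y)$ and $T[v]$ are divergence free there. By (19), $\mathcal C$ satisfies a homogeneous linear wave equation

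$$
\Box_g\mathcal C=O(\mathcal C,\partial\mathcal C).
$$

On the branes we have $\mathcal C^y=0$, and the $\mu y$ components of $E(Y)$ and $T[v]$ vanish. The $\mu y$ component of (19) then gives a homogeneous Robin condition $\partial_y\mathcal C^\mu=b^\mu_\nu\mathcal C^\nu$. Multiplying $\mathcal C^\mu$ by a suitable invertible matrix turns this into a Neumann condition. Also $\mathcal C=0$ for $t\le0$. The local energy estimate has no flux through the branes, so $\mathcal C=0$ at every point whose causal past lies in the interior of $\{\theta=1\}$.

By (2), the projections to $M$ of causal vectors of $g$ lie in cones that converge to those of $\gamma_0$ as $\varepsilon\to0$. So for small $\varepsilon$ the causal past of a neighbourhood of $\mathcal K\times I$ lies in the interior of $\{\theta=1\}$. On that neighbourhood $\mathcal C=0$ and $T[v]=0$, and therefore $E(Y)=0$. Since $Y-Y_{\rm ap}=O(\varepsilon^\infty)$, the estimate (7) holds. This proves Theorem 1.

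### 5.3 Stability

Take $s=k+6$ and $k'=2s+5$, and apply the construction to the cylinder of Theorem 2. The field $Y_\varepsilon$ is then defined on a whole compact slab, where it differs from $Y_{\rm ap}$ by $O(\varepsilon^\infty)$ in $C^{k'}$.

We first extend $\hat Y-Y_\varepsilon$ away from $t=t_i$. We keep its Taylor polynomial of degree $s+2$ in $t-t_i$, cut off the remainder on a sufficiently short time interval, and multiply by a cutoff $\theta_1$ supported in $\Omega$. This gives a field $w$ that obeys (5) and has $\|w\|_{C^{s+2}}\lesssim\eta$.

Let $Y_*=Y_\varepsilon+w$. Choose the cutoffs so that $\theta_1=1$ near the support of $\theta$, and $\theta=1$ near the projection of $J^-(\mathcal K)\cap\{t\ge t_i\}$. Then $\theta E(Y_*)$ vanishes near $t=t_i$ and is $\lesssim\varepsilon^{-p_0}\eta$ in $C^s$.

Define $\mathcal F_*$ by using $Y_*$ in place of $Y_{\rm ap}$ in (17). We solve

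$$
\mathcal F_*(Y_*+v)=(1-\theta)\mathcal F_*(Y_*),
$$

with $v=0$ near $t=t_i$. This has the form (29), with the same operator $P$ and with $T=0$. Writing $\delta=\|v\|_s+\|Y_*-Y_{\rm ap}\|_{C^{s+2}}$, we now have

$$
\|a\|_s\lesssim\varepsilon^{-p_0}\delta,\qquad\|Q\|_{H^{s-1}}\lesssim\varepsilon^{-p_0}\delta\,\|v\|_s .
$$

For $\eta\le\varepsilon^{2p}$ and large $p$, the same contraction gives a solution with $\|v\|_s\lesssim\varepsilon^{-2s-p_0}\eta$. By the argument of section 5.2, $Y_*+v$ is an exact solution in the causal past of $\mathcal K\times I$. There it agrees with $\hat Y$ near $t=t_i$, and it obeys (8). This proves Theorem 2.

## 6 Validity of the Hořava-Witten effective theory

The model of [7, 8] has one scalar, with

$$
G=1,\qquad U=0,\qquad W=\lambda^{-1}e^{-\sqrt2b\phi},\qquad\lambda=1+3b^2,
$$

and $\varepsilon$ is their bulk length $l$. The values $b=0$ and $b=1$ give the Randall-Sundrum and Hořava-Witten models. In terms of their moduli $C>1$ and $\tilde\varphi$, the flow lines of $\nabla\mathcal W$ are

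$$
N=e^\psi H^{-2/\lambda},\qquad\phi=\tilde\varphi+\frac{3\sqrt2b}{\lambda}\ln H,
$$

where $H^2=C^2-(2C-1)y$ and $e^\psi=(C-\frac12)e^{\sqrt2b\tilde\varphi}$. Substitution in $\mathbb G$ gives

$$
\mathcal G(y)=\tfrac32d\psi^2+d\tilde\varphi^2+\frac6\lambda\,\frac{C^2(C-1)^2H^{-4}-1}{(2C-1)^2}\,dC^2 .
$$

The last term has zero average, since $\langle H^{-4}\rangle=C^{-2}(C-1)^{-2}$. Putting $\gamma=e^\psi\tilde g$ in (6), we obtain

$$
\mathcal S_{\rm eff}=\int d^4x\sqrt{-\tilde g}\,\big(C-\tfrac12\big)e^{\sqrt2b\tilde\varphi}\big[R(\tilde g)-(\partial\tilde\varphi)^2\big],\tag{31}
$$

which is the effective action of [7, 8].

Theorem 1 therefore applies to solutions of (31) with $C>1$, under its hypotheses on $M$. Over any compact region there is an exact 5D solution whose two brane metrics are

$$
C^{2/\lambda}\tilde g+O(l^2)\qquad\text{and}\qquad(C-1)^{2/\lambda}\tilde g+O(l^2).
$$

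For $b=1$ and $\tilde\varphi=0$, the ansatz of [6] requires $R_{\mu\nu}(\tilde g)=0$ and $\nabla_\mu\nabla_\nu C=0$. Neither condition is needed for a lift to exist. In particular, consider the spatially flat cosmologies on $\mathbb R^3$ in which the modulus decreases while the Einstein frame metric expands. They were singled out in [6] as having no higher-dimensional counterpart. They lift over every compact region on which $C>1$.

## 7 Conclusion

We have shown that solutions of the 4D effective theory of a BPS two brane model lift to exact 5D solutions. The gradient expansion can be solved at every order, and it is the asymptotic expansion of the lift. The lifts are stable on the time scale of the 4D dynamics, which contains of order $1/\varepsilon$ KK oscillations. This turns the perturbative reconstruction of [7, 8] into an existence theorem with error bounds, and extends it to any number of scalars and any superpotential.

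The allowed size of $\varepsilon$ depends on the compact region and on the number of derivatives controlled. We therefore make no statement about infinite times, or about the moment when a brane meets the bulk singularity. Solutions with both a closed Cauchy surface and a symmetry are covered only through sub-regions or covering spaces with non-compact Cauchy surfaces. Matter on the branes, and the 6D and 10D models also studied in [8], are not treated here.

## Appendix A: Solving the conservation equations

### A.1 Four dimensions

Let $H^j_0$ denote $H^j$ fields supported in the closure of the region considered. On a coordinate box there are Bogovskiĭ operators $B^\mu$, bounded from $H^j_0$ to $H_0^{j+1}$ for all $j\ge0$, such that

$$
\partial_\mu B^\mu f=f-\vartheta\int f
$$

for a fixed test function $\vartheta$ [17]. Given a vector $f^\lambda$, put

$$
w^{\mu\nu\lambda}=B^{(\mu}B^{\nu)}f^\lambda,\qquad S^{\nu\lambda}=\partial_\mu\big(w^{\mu\nu\lambda}+w^{\mu\lambda\nu}-w^{\nu\lambda\mu}\big).
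$$

Then $S^{\nu\lambda}$ is symmetric and has one more derivative than $f$. Its divergence is $\partial_\mu\partial_\nu w^{\mu\nu\lambda}$, which equals $f^\lambda$ up to a smoothing operator.

The principal part of $\mathcal D$ is $-2\gamma_{\mu\lambda}\partial_\nu S^{\nu\lambda}$. We cover the sub-slab with boxes $(t_1,t_2)\times(\text{cube})$ and use a partition of unity on $\Sigma$. This gives an operator $\mathcal R_0$ with $\mathcal D\mathcal R_0=1-L$, where both $\mathcal R_0$ and $L$ map $H_0^j$ to $H_0^{j+1}$. Thus $1-L$ is Fredholm of index zero on $L^2$.

The space $\mathcal D(C_c^\infty)$ is dense in $L^2$. Indeed, a vector field that annihilates it is a weak solution of $\mathcal L_\xi u_0=0$, so it is smooth and hence zero. We can therefore choose $S_i\in C_c^\infty$ such that the $\mathcal DS_i$ form a basis of a complement to the range of $1-L$.

Let $f_i$ be an orthonormal basis of the kernel of $1-L$, and add $\sum_iS_i(f_i,\cdot)_{L^2}$ to $\mathcal R_0$. The new $1-L$ is invertible on $L^2$. Its inverse is bounded on every $H_0^j$, because $L$ still gains one derivative. The operator $\mathcal R=\mathcal R_0(1-L)^{-1}$ satisfies (A).

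### A.2 Five dimensions

All fields here are supported in $0\le t\le1$, and $\mathcal R$ acts at each fixed $y$. Then $\mathcal R$ and $\partial_\mu\mathcal R$ are bounded on the 5D space $H^j$.

We first solve the limit of (11) and (12) at $V=u_0$ and $\varepsilon=0$:

$$
\mathcal DS-J'=f,\qquad S\cdot\omega-(S\cdot n)'=f_y,\qquad J|_{y=0,1}=0.\tag{32}
$$

Let $\nu$ be the covector defined by $\nu\cdot\delta V=\delta\ln N$. It satisfies $\nu\cdot n=1$. Also $\mathcal D(\rho\nu)_\mu=\rho\,\partial_\mu\ln N$, which contains no derivative of $\rho$. With Dirichlet conditions for $\rho_1$ and $\rho_2$, define in turn

$$
\rho_1''=-f_y,\qquad S_1=(\rho_1\nu)',\qquad S_2=\mathcal R(f-\mathcal DS_1),\qquad\rho_2''=S_2\cdot\omega-(S_2\cdot n)' .
$$

By (13), a solution of (32) is

$$
S=S_1+S_2+(\rho_2\nu)',\qquad J=\mathcal D(\rho_2\nu).
$$

If $(f,f_y)\in H^j$, then $S_1$ and $\mathcal DS_1$ are in $H^j$. The fields $S_2$, $\rho_2$, $\rho_2'$ and $J$ are in $H^j$ together with their $x$ derivatives. So we have a bounded solution operator $\mathcal R_5$, independent of $\varepsilon$, for which $\partial_\nu J_\mu$ is also bounded.

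Now use the components $(T^{\mu\nu},T^{\mu y},\varepsilon^2T^{yy},T_a)$ for sources, and $(\operatorname{Div}T^\mu,\varepsilon^2\operatorname{Div}T^y)$ for divergences. At $\beta=0$ these are related to $(S,J)$, and to the right-hand sides of (11) and (12), by invertible matrices that do not contain $\varepsilon$. We express $\mathcal R_5$ in these components using the matrices at $u_0$.

By (9), the principal part of $\operatorname{Div}_Y$ does not depend on $Y$. The difference between $\operatorname{Div}_Y$ and the operator in (32) thus consists of three terms:

1. The last term of (12), evaluated at $u_0$. Composed with $\mathcal R_5$ it is $O(\varepsilon^2)$ on $H^j$, because $\partial_\nu J_\mu$ is bounded.
2. The change from $u_0$ to $Y_{\rm ap}$. This is multiplication by a smooth matrix of size $O(\varepsilon^2)$, because (11) and (12) contain no negative powers of $\varepsilon$.
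3. The change from $Y_{\rm ap}$ to $Y$. This is multiplication by a matrix with $H^j$ norm $\lesssim\varepsilon^{-p_0}\|v\|_{j+1}$.

For $j=s-2$ and $j=s-1$ the space $H^j$ is an algebra. Hence $\operatorname{Div}_Y\mathcal R_5=1+O(\varepsilon^2)$ on both spaces when $p\ge p_0+2$. The Neumann series for $\mathcal R_5(\operatorname{Div}_Y\mathcal R_5)^{-1}$ converges, and it gives a right inverse with all the properties stated in (B).
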